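\documentclass[1p]{elsarticle}
\usepackage{amssymb,amsmath}
\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\conv}{\operatorname{conv}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}
\title{Non-circular invasion shapes for isotropic, non-monotone and non-local monostable reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A localized population governed by a rotation invariant monostable equation is expected to invade the plane as an expanding disc. For the Mackey-Glass type equation $u_t=\Delta u-u+K*g(u(t-h))$, this is classical when $g$ lies below its tangent at zero. We show that the principle fails for unimodal $g$, and we determine the extent of the failure. Every invasion shape is star-shaped with respect to the disc whose radius is the linear speed. Conversely, for each delay $h>0$, invasion shapes are dense, up to dilation, among all compact sets with this property. Any triangle, a square and a pentagram occur exactly, with a smooth radial kernel and compactly supported initial data. The proof is based on a new kind of non-planar travelling wave, which is driven by a saddle point of its own profile.
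\end{abstract}
\end{frontmatter}

\section{Introduction and main results}

\paragraph{Introduction} This paper concerns the shape of the territory occupied, at large times, by an initially localized population which obeys the monostable equation
\begin{equation}\label{1}
u_t(t,x)=\Delta u(t,x)-u(t,x)+\int_{\R^2}K(x-y)g(u(t-h,y))\,dy,\quad x\in\R^2,\ h>0.
\end{equation}
Such equations describe species with a maturation delay and mobile juveniles \cite{SWZ,TZ}. The kernel $K$ will be radial, so that (\ref{1}) has no preferred point or direction.

For the monostable equation $u_t=\Delta u+f(u)$, Aronson and Weinberger \cite{AW} proved that the invaded region is asymptotically a ball, which grows at the minimal speed of planar fronts. Weinberger \cite{W} extended this theory to order preserving recursions. When $g$ is not monotone, (\ref{1}) has no comparison principle. The disc nevertheless survives under the sub-tangency condition $g(s)\le g'(0)s$, as was shown by Thieme \cite{T} and by Thieme and Zhao \cite{TZ}.

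Much less is known if $g$ is neither monotone nor sub-tangential. E.~Trofimchuk, Pinto and S.~Trofimchuk \cite{TPT} obtained existence and uniqueness criteria for monotone planar fronts of (\ref{1}), their uniqueness theorem covering pushed fronts. They were motivated by the principle that invasions proceed at the minimal speed, and they singled out this class of birth functions as poorly understood. For local equations with small delay, the existence of the minimal speed was later established in \cite{HKNT}. Invasions with fluctuating speed are known for one-dimensional models with overcompensation \cite{NL,Su}. In the plane, the non-circular shapes known to us for scalar monostable equations all come from an anisotropy built into the problem: a periodic medium \cite{GHR}, a non-radial kernel \cite{ADR,W}, or an unbounded initial support \cite{HR}.

We show that (\ref{1}) can break the rotational symmetry by itself. Moreover, up to taking the closure, its invasion shapes obey only one elementary restriction.

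\paragraph{Main assumptions}\

\noindent{\bf(M)} $g\in C^\infty(\R_+)$ is bounded, is positive on $(0,+\infty)$, and has exactly two fixed points, $0$ and $\kappa>0$. In addition, $g'(0)>1$ and $g'(\kappa)<0$.

\noindent{\bf(U)} $g$ has a unique critical point, and $\kappa$ attracts all positive orbits of the map $g$.

\noindent{\bf(K)} $K\in C_c^\infty(\R^2)$ is radial, $K\ge0$, $K(0)>0$ and $\int K=1$.

\vspace{2mm}
We write $B_r(x)$ for open discs, $B_r=B_r(0)$ and $e=(1,0)$. A solution is \emph{localized} if its initial datum on $[-h,0]\times\R^2$ is continuous, non-negative, compactly supported and non-zero at $t=0$. Let $W$ be a compact set which is the closure of its interior. We call $W$ the \emph{invasion shape} of $u$ if, as $t\to+\infty$,
\begin{align*}
u(t,tx)&\to\kappa\quad\text{uniformly on compact subsets of }\operatorname{int}W,\\
u(t,tx)&\to0\quad\text{uniformly on closed sets disjoint from }W.
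\end{align*}
The \emph{linear speed} $c_\#$ is the least $c>0$ for which $z^2-cz-1+g'(0)e^{-chz}\int K(x)e^{zx_1}dx$ has a positive zero. We will use the following classical fact.

\begin{proposition}[\cite{T,TZ}]\label{P1} Assume {\rm\bf(K)}. Replace $g$ with a bounded, concave and non-decreasing function $g_-$ such that $g_-(0)=0$ and $1<g_-'(0)<\infty$. Let $\kappa_-$ be its positive fixed point and $c_-$ its linear speed. Then each localized solution satisfies $\liminf_{t\to+\infty}\inf_{|x|\le ct}u(t,x)\ge\kappa_-$ for all $c\in(0,c_-)$.
\end{proposition}

It yields the restriction mentioned above; cf. \cite[Proposition 2.6]{GHR} for local equations.

\begin{proposition}\label{P2} Assume {\rm\bf(M)} and {\rm\bf(K)}. Each invasion shape $W$ of a localized solution is star-shaped with respect to $\bar B_{c_\#}$, that is, $\conv(w,\bar B_{c_\#})\subset W$ for all $w\in W$.
\end{proposition}
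\begin{proof} Take $p'\in(1,g'(0))$. For small $\delta>0$, the function $g_-(s)=\min\{p's,\delta\}$ is a minorant of $g$ on the range of $u$. If $w\in\operatorname{int}W$ and $s$ is large, then $u\ge\kappa/2$ on $[s-h,s]\times B_1(sw)$. Fix $\tau\in(0,1)$ and compare $u$, from the time $s=\tau t$ on, with a solution from Proposition \ref{P1}. This gives $\tau w+(1-\tau)B_{c_-}\subset W$. It remains to let $p'\to g'(0)$ and to take closures. \hfill$\square$
\end{proof}

\paragraph{Main results} For a finite set $V\subset\R^2$, put
$$W(V)=\bar B_1\cup\bigcup_{v\in V}\conv(v,\bar B_1).$$

\begin{thm}\label{main} Let $h>0$ and $1<\ell_0<\ell_1<\dots<\ell_n$. There exist $K,g$ satisfying {\rm\bf(M)}, {\rm\bf(U)}, {\rm\bf(K)} with the following property. Let $V$ be any finite, possibly empty, set such that
$$|v|\in\{\ell_1,\dots,\ell_n\},\qquad v\notin\conv(v',\bar B_{\ell_0})\qquad(v,v'\in V,\ v'\ne v).$$
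Then (\ref{1}) has a localized solution with invasion shape $c_\#W(V)$. For each $v\in V$, the function $u(t,c_\#tv+\,\cdot\,)$ converges locally uniformly, at an exponential rate, to the profile of a travelling wave.
\end{thm}

For $n=1$ the second condition on $V$ holds automatically. Thus one and the same equation has a solution spreading as a disc at the linear speed, and solutions which are $\ell_1$ times faster in any prescribed finite set of directions.

\begin{corollary}\label{C1} Let $h>0$. Each set $W(V)$ is, up to dilation, an invasion shape of some equation (\ref{1}) satisfying {\rm\bf(M)}, {\rm\bf(U)}, {\rm\bf(K)}. In particular, this is true for every triangle, every regular polygon and the pentagram, with the incentre placed at the origin.
\end{corollary}

\begin{corollary}\label{C2} For all $h,R,\delta>0$ there is an equation (\ref{1}) satisfying {\rm\bf(M)}, {\rm\bf(U)}, {\rm\bf(K)} such that every non-empty compact set $S\subset\bar B_R$, star-shaped with respect to $\bar B_1$, lies within Hausdorff distance $\delta$ of $W/c_\#$ for one of its invasion shapes $W$. Hence, for each $h>0$, the closure of the family of all normalized invasion shapes $W/c_\#$ consists precisely of the non-empty compact sets star-shaped with respect to $\bar B_1$.
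\end{corollary}

\paragraph{An auxiliary result} The corners of $W(V)$ are carried by special waves.

\begin{thm}\label{fing} For each $j=1,\dots,n$, the equation of Theorem \ref{main} has a bounded non-negative travelling wave $u=\Phi_j(x-\ell_jc_\#te)$. The profile $\Phi_j$ is even in $x_2$, decays exponentially as $x_1\to+\infty$, and has a non-degenerate saddle point at the origin.
\end{thm}

We call these waves \emph{fingers}. Their mechanism is as follows. Our $g$ is essentially a concave monotone function with a narrow peak of small area $\mu$ at a level $a$. An ordinary front crosses this level transversally, so the peak contributes only $O(\mu)$ births per unit length. Suppose, however, that the profile has a saddle point at the level $a$. The area of the set $\{|u-a|<\omega\}$ is then of order $\omega\ln(1/\omega)$, and the saddle acts as a point source of finite strength. A faint ring in the kernel reproduces the saddle ahead of this source after the time $h$.

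The logarithm is van Hove's singularity \cite{vH}. Localized structures moved by a window-shaped nonlinearity are familiar from continuous cellular automata \cite{Pi}, where the empty state is stable. In our case it is unstable, and every finger leaves an expanding wake which has to be controlled for all times.

\begin{remark} The initial data in Theorem \ref{main} come from a fixed point argument, and we make no claim of stability. The theorem asserts the existence of suitable $K$ and $g$; our kernels are not radially decreasing. The proof uses both $h>0$ and the dimension two.
\end{remark}

Section \ref{S2} contains two transversality estimates. Fingers are constructed in Section \ref{S3} and glued together in Section \ref{S4}. The invasion shape is computed in Section \ref{S5}.

\section{Transversality and the narrow peak}\label{S2}

\subsection{The birth function and the solution operator}
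A dilation of $x$ transforms (\ref{1}) into
\begin{equation}\label{2}
u_t=\mu\Delta u-u+K*g(u(t-h))
\end{equation}
with a dilated kernel. It multiplies invasion shapes and $c_\#$ by the same factor. We therefore work with (\ref{2}), where $\mu>0$ is small. Set $p=g'(0)$ and
$$\chi(z,c)=\mu z^2-cz-1+pe^{-chz}\int K(x)e^{zx_1}dx .$$
The linear speed $c_\#(K,\mu)$ is defined by $\chi$ as before, also for $\mu=0$.

Fix $K_0$ satisfying {\bf(K)}, supported in $\bar B_h$ and strictly decreasing in $|x|\in[0,h]$. For $K=K_0$ and $\mu=0$ we have $\chi(z,1)\le p-1-z$, so that $c^0:=c_\#(K_0,0)<1$. For each $c<1$, the integral term of $\chi$ grows exponentially in $z$. Hence $c^0\to1$ as $p\to\infty$, and we fix $p>10$ with $\ell_0c^0>1$.

All our kernels will be supported in a fixed disc $B_R$, will be close to $K_0$ in $C^5$, and will satisfy $K\ge K_0/2$. The exponential growth of $\chi$ is then uniform. Thus, for small $\mu\ge0$, the speed $c_\#$ depends continuously on $(K,\mu)$, it belongs to $(1/\ell_0,1)$, and the double zero of $\chi(\cdot,c_\#)$ stays bounded.

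Put $\kappa=1$, $\theta=1/10$ and $a=1/5$. We choose three smooth functions.
\begin{itemize}
\item $g_0$ is concave, $g_0(s)=ps$ near $0$, $g_0'>0$ on $[0,\theta)$, and $g_0=1$ on $[\theta,+\infty)$.
\item $\tilde g$ is bounded together with its derivatives, vanishes where $g_0'\ge1$, and satisfies $\tilde g(1)=0$. Moreover, $\tilde g'\ge0$ on $[0,\theta]$, $\tilde g'>0$ on $[\theta,a)$, and $\tilde g'<0$ on $(a,+\infty)$.
\item $b_0$ is an even probability density supported in $[-1,1]$, non-increasing on $\R_+$, with $b_0(1/2)>0$.
\end{itemize}
Our birth function is
$$g=g_1+b,\qquad g_1=g_0+\mu\tilde g,\qquad b(s)=\frac\mu\omega\,b_0\Big(\frac{s-a}\omega\Big),\qquad\omega=e^{-1/\mu^2}.$$
For small $\mu$ we have $|g_1'|\le p$ and $\min\{g_0,1/2\}\le g_1\le5/4$, and $g$ is a contraction of $[1/2,+\infty)$. It follows that {\bf(M)} and {\bf(U)} hold. Unless stated otherwise, constants $C$ depend neither on $\mu$ nor on $V$.

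Write $|u|_k=\sum_{|\alpha|\le k}|\partial_x^\alpha u|$; this is a function of $(t,x)$. The equation $u_t=\mu\Delta u-u+K*q(t-h)$ is solved by
$$\G q(t)=\int_h^\infty\Gamma(s)*q(t-s)\,ds,\qquad\Gamma(s)=e^{(s-h)(\mu\Delta-1)}K .$$
Fix $\lambda$ so large that $(1+\lambda)^{-1}\int|K_0|_3\le1/(8p)$. For $K$ close to $K_0$ and small $\mu$,
\begin{equation}\label{A}
\int_h^\infty\!\!\int|\Gamma|_3(s,y)\,e^{\lambda(|y|-s)}dy\,ds\le\frac1{4p},\qquad|\Gamma|_5(s,y)\le Ce^{-s/2-(\lambda+1)|y|}.
\end{equation}
By a \emph{weight} we mean a finite sum, with positive coefficients, of functions $e^{\lambda(ct-\nu\cdot x)}$ with $|\nu|=1$ and $1\le c\le\ell_n$. A \emph{cell} is a set $Q=[t,t+1]\times B_1(x)$. We put $\|q\|_*=\sup_Q\iint_Q|q|$. For each weight $\Psi$, (\ref{A}) gives
\begin{equation}\label{B}
|q|\le\Psi\ \Longrightarrow\ |\G q|_3\le\frac{\Psi}{4p};\qquad\text{also}\qquad|\G q|_3\le C\|q\|_* .
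\end{equation}

\subsection{Ordinary fronts cross the level $a$ transversally}
Time monotonicity for local KPP equations was studied in \cite{GH,HN}. We need a uniform version for the non-local equation without diffusion.

\begin{lemma}\label{L1} Assume {\rm\bf(K)}. Let $u\ge0$ be a bounded solution of $u_t=-u+K*g_0(u(t-h))$ on $(-\infty,0]\times\R^2$. Then $u_t\ge0$, and $u_t>0$ wherever $u=a$.
\end{lemma}
\begin{proof} We have $u=\G g_0(u)\le1$ (with $\mu=0$), and hence $u\le g_0(u)\le pu$.

\underline{Claim I}. There are $C,s_0$ such that $K*u(t-s)\le Cs\,u(t)$ for $s\ge s_0$.

Since $u_t\ge-u+K*u(t-h)$, iteration of Duhamel's formula gives
$$u(t)\ge\sum_{0\le m\le s/h}\pi_m(s)\,K^{*m}*u(t-s),\qquad\pi_m(s)=e^{mh-s}\frac{(s-mh)^m}{m!}.$$
The sum of the $\pi_m$ is the fundamental solution of $y'=-y+y(s-h)$, so it is at least $e^{-h}$. Each single $\pi_m(s)$ tends to $0$ as $s\to\infty$. By the local central limit theorem, $K^{*m}\ge K/(Cm)$ for large $m$. The claim follows.

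\underline{Claim II}. $u_t\ge0$.

Let $k\in[-1,0]$ be the largest number such that $z:=u_t-ku\ge0$ everywhere, and suppose that $k<0$. We have
$$z=\G\big[g_0'(u)z+|k|\,(g_0(u)-ug_0'(u))\big].$$
The term $g_0-ug_0'$ is non-negative, and it is bounded away from zero where $g_0'<1$. Since $z\le2$, we get $z\ge c_1\G z$ for some $c_1>0$.

Fix $(t,x)$ and put $y(s)=e^{ks}(K*u(t-s))(x)$. Then $y'(s)=-e^{ks}(K*z(t-s))(x)\le0$. For $N>\max\{h,s_0\}$, it follows that
$$z(t,x)\ge c_1e^{-N}(y(h)-y(N)),\qquad y(N)\le CNe^{kN}u(t,x).$$
On the other hand, using Claim I for $s\ge N$, we find that
\begin{align*}
u(t,x)&\le pe^h\int_h^\infty e^{-(1+k)s}y(s)\,ds\le pe^hN\,y(h)+CNe^{-N}u(t,x)\\
&\le C_Nz(t,x)+C(N^2e^{kN}+Ne^{-N})\,u(t,x).
\end{align*}
For large $N$ this gives $u\le2C_Nz$ everywhere, contrary to the maximality of $k$.

Finally, suppose that $u=a$ and $u_t=0$ at $(t_0,x_0)$. From $u_t=\G[\partial_tg_0(u)]$ we see that $(K*g_0(u(t)))(x_0)$ is constant for $t\le t_0-h$. Thus $u(t,x_0)=a$ for all $t\le t_0$. The limit $U=u(-\infty,\cdot)$ satisfies $U=K*g_0(U)\ge K*U$. The planar random walk with step law $K$ is recurrent, so the bounded continuous function $U$ is constant. This gives $g_0(a)=a$, which is false. \hfill$\square$
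\end{proof}

\begin{lemma}\label{L2} Let $L>0$, and let $\mathcal K$ be a $C^1$-compact family of kernels satisfying {\rm\bf(K)} and supported in $B_R$. There is $\beta>0$ with the following property. Suppose that $K\in\mathcal K$, $u\ge0$, and that on $[t_0-1/\beta,t_0]\times B_{1/\beta}(x_0)$
$$u\le L,\qquad u_t=-u+K*g_0(u(t-h))+f,\qquad f\ge-\beta,\qquad\sup_x\int|f|\,dt\le\beta .$$
If $|u(t_0,x_0)-a|\le\beta$, then $u_t(t_0,x_0)\ge\beta$.
\end{lemma}
Here $f$ is piecewise continuous in $t$, and at its jumps the derivative is one-sided.
\begin{proof} Otherwise, take counterexamples $u_m,K_m$ with $\beta=1/m$ and $(t_0,x_0)=(0,0)$. On compact sets, $u_m$ differs by $o(1)$ from $\int_{-m}^te^{s-t}K_m*g_0(u_m(s-h))ds$, and these functions are equi-Lipschitz. So a subsequence converges to a solution $u$ as in Lemma \ref{L1}, with $u(0,0)=a$. The bound $f\ge-\beta$ implies that $(K*g_0(u(-h)))(0)\le a$. Thus $u_t(0,0)\le0$, a contradiction. \hfill$\square$
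\end{proof}

\subsection{The contribution of the peak}
\begin{lemma}\label{L3} Let $|\phi|_3\le L$ on a unit disc $B$, and let $\mu$ be small.

{\rm(i)} Let $k\in C^2_c(B)$. If $|\nabla\phi|\ge\beta$ at all points of $\operatorname{supp}k$ where $|\phi-a|\le\beta$, then
$$\Big|\int k\,b(\phi)\Big|+\Big|\int k\,b'(\phi)\Big|\le C(\beta,L)\,\mu\,\|k\|_{C^2}.$$

{\rm(ii)} If $\phi(x_*)=a$, $\nabla\phi(x_*)=0$ and $\phi_{11}<0<\phi_{22}$ on $B_r(x_*)\subset B$, then
$$\int_{B_r(x_*)}b(\phi)\ge\mu\ln(r^2/\omega)/C(L).$$
\end{lemma}
\begin{proof} (i) Let $X$ be the vector field $\nabla\phi/|\nabla\phi|^2$, multiplied by a smooth function of $\phi$ which equals $1$ for $|\phi-a|\le\beta/2$ and vanishes for $|\phi-a|\ge3\beta/4$. The primitive $\mathsf b(s)=\int_0^sb$ takes values in $[0,\mu]$. Near $\operatorname{supp}k$ we have $b(\phi)=(X\cdot\nabla)\mathsf b(\phi)$ and $b'(\phi)=(X\cdot\nabla)^2\mathsf b(\phi)$. Now integrate by parts.

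(ii) On each circle $|x-x_*|=s\in(\sqrt\omega,r)$, the function $\phi-a$ has a zero, and $|\nabla\phi|\le Cs$. Hence $|\phi-a|\le\omega/2$ on an arc of length $\omega/(Cs)$. On this arc, $b(\phi)\ge\mu/(C\omega)$. Integrate with respect to $s$. \hfill$\square$
\end{proof}

Let $\phi$ be as in (i) and $|y|_3\le\beta/2$ on $B$. Applying (i) to $\phi+sy$, $s\in[0,1]$, with the test function $ky$, we get
\begin{equation}\label{Lip}
\Big|\int k\,\big(b(\phi+y)-b(\phi)\big)\Big|\le C(\beta,L)\,\mu\,\|k\|_{C^2}\sup_B|y|_2 .
\end{equation}

\section{Proof of Theorem \ref{fing}}\label{S3}

Let $1<c\le\ell_n$. Let $f\ge0$ be smooth, bounded together with its derivatives, and zero for large $\xi_1$. Consider the forced profile equation
\begin{equation}\label{st}
-c\,\partial_1\phi=\mu\Delta\phi-\phi+\big(K*g_1(\phi)+f\big)(\xi+che),\qquad\xi\in\R^2 .
\end{equation}
By (\ref{B}), its integral form is a contraction for the norm $\sup e^{\lambda\xi_1}|\phi|$; this is the argument of Diekmann and Kaper \cite{DK}. So (\ref{st}) has a unique non-negative solution of finite norm, and this solution is bounded together with its derivatives. In the norm $\sup e^{\lambda\xi_1}|\phi|_3$, it depends continuously on $K$, $\mu\ge0$, $c$, and on $f\in C_b^3$ supported in a fixed half-plane.

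\begin{lemma}\label{L4} Let $K=K_0$, $\mu=0$ and $1<c\le\ell_n$. For each small $\eta>0$ there is a smooth radial $J\ge0$, supported in $\{||x|-ch|\le\eta\}$, such that the solution of (\ref{st}) with $f=J$ has the following properties.

{\rm(a)} $\phi=0$ for $\xi_1\ge\eta$, and $\phi>a$ on the set $\bar B_{ch-\eta}-che-\R_+e$.

{\rm(b)} $\phi(0)=a$, $\phi_{11}(0)<0<\phi_{22}(0)$, and the origin is the only critical point of $\phi$ on the level set $\{\phi=a\}$.
\end{lemma}
\begin{proof} Put $r_0=ch$ and fix $d_1$ with $\max\{\theta,a/c\}<d_1<a$. Choose $r_1\in(r_0,r_0+\eta)$ and $d\in C^\infty(\R)$ such that:
\begin{itemize}
\item $J:=d-cd'$ is non-negative and vanishes outside $[r_0-\eta,r_0+\eta]$;
\item $d=0$ on $[r_0+\eta,\infty)$, $d'<0$ on $(r_0,r_0+\eta)$, and $d''>0$ on $[r_1,r_0+\eta)$;
\item $d(r_0)=a$, $d'(r_0)=0>d''(r_0)$, and $d$ has no other critical point with value $a$;
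\item $d\ge d_1$ on $[r_0-\eta,r_1]$, and $d(r_0-\eta)\ge2ae^{2h}$.
\end{itemize}
This is possible because $J\ge0$ only bounds $d'$ from above. As $r$ decreases, $d$ rises to $a$, makes a very shallow dip, rises steeply, and finally becomes a multiple of $e^{r/c}$. Observe that $J'<0$ on $[r_1,r_0+\eta)$.

In the variable $x=\xi+che$ we have $\phi=P+F$, where
$$P(x)=\int_0^\infty e^{-s}J(|x+cse|)\,ds,\qquad F(x)=\int_0^\infty e^{-s}\big(K_0*g_0(\phi)\big)(x+c(h+s)e)\,ds .$$
The value $F(x)$ involves only points whose first coordinate is at least $x_1+(c-1)h$. Therefore $\phi=0$ for $x_1\ge r_0+\eta$, and $F=0$ for $x_1\ge h+\eta$. On the positive half-axis, $P(re)=d(r)$. Set
$$A=\{r_0-\eta\le|x|\le r_1,\ x_1\ge0\},\qquad\Sigma=\bar B_{r_1}-\R_+e .$$

\underline{Claim I}. $\phi>\theta$ on $A$, and $\phi>a$ on $(\Sigma\setminus A)\cup(A\cap\{x_1\le h+2\eta\})$.

For $x\in A$ and $r=|x|$ we have
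\begin{equation}\label{P}
P(x)=\tilde P(r,x_1):=\frac1c\int_r^\infty e^{-(Z-x_1)/c}\,\frac{sJ(s)}Z\,ds,\qquad Z=\sqrt{x_1^2+s^2-r^2}.
\end{equation}
Here $s^2-r^2\le4r_0\eta$ on the support of the integrand, and $\int_r^\infty J\ge c\,d(r)$. Hence, as $\eta\to0$,
$$P(x)\ge(1-o(1))\,r_0\,d(r)\,(x_1^2+4r_0\eta)^{-1/2}.$$
This gives $P>\theta$ on $A$, and $P>a$ on $A\cap\{x_1\le h+2\eta\}$. It also gives $P>ae^{2h}$ on the inner arc of $A$ and on $A\cap\{x_1=0\}$. Each point of $\Sigma\setminus A$ lies horizontally to the left of one of the latter points, and $P(x-cse)\ge e^{-s}P(x)$. So the claim holds for $x_1\ge-r_0$.

If $x\in\Sigma$ and $x_1\le-r_0$, then $\Sigma$ contains a quarter of the disc $B_h(x+che)$. Provided that $\phi\ge\theta$ on this quarter, we get
\begin{equation}\label{qu}
-c\,\partial_1\phi(x)\ge-\phi(x)+1/4 .
\end{equation}
Since $1/4>a$, the claim follows by induction in steps of length $(c-1)h$. In particular, (a) is proved.

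\underline{Claim II}. Assertion (b) holds within $\Sigma$.

By Claim I, it suffices to consider $A\cap\{x_1>h+\eta\}$, where $\phi=P$. At fixed $r$, the logarithmic $x_1$-derivative of the integrand in (\ref{P}) equals
$$(1-x_1/Z)/c-x_1/Z^2=-1/x_1+O(\eta).$$
Thus $\partial_{x_1}\tilde P<0$, and there are no critical points off the axis. On the axis, the critical points are those of $d$. At $r_0e$ we have $\phi_{11}=d''<0$ and $\partial_r\tilde P+\partial_{x_1}\tilde P=d'=0$. Consequently $\phi_{22}=\partial_r\tilde P/r_0>0$.

\underline{Claim III}. If $x\notin\Sigma$, $x_2>0$ and $\phi(x)>0$, then $\partial_2\phi(x)<0$.

We use the same induction, and put $G=g_0(\phi)$. This function is even in $x_2$ and equals $1$ on $\Sigma$. In the half-plane already treated, and for $x_2>0$, we have $\partial_2G\le0$, with strict inequality where $0<\phi<\theta$. Denoting reflection in the axis by a bar, we can write
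$$\partial_2(K_0*G)(y)=\int_{y_2'>0}\big(K_0(y-y')-K_0(y-\bar y')\big)\,\partial_2G(y')\,dy'.$$
For $y_2>0$ the bracket is non-negative, and it is positive if $|y-y'|<h$. Hence $\partial_2F(x)\le0$.

Suppose that $F(x)>0$. Then $\phi$ is positive somewhere in the convex set $(B_h(x+che)+\R_+e)\cap\{y_2>0\}$. Since $\phi$ vanishes far to the right, it takes values in $(0,\theta)$ in this set. So $\partial_2F(x)<0$. Next, the ray $x+\R_+e$ avoids $\bar B_{r_1}$. Therefore $\partial_2P(x)\le0$, with strict inequality if $P(x)>0$. This proves the claim.

On the axis outside $\Sigma$ we have $\phi=d<a$. The proof of (b) is complete. \hfill$\square$
\end{proof}

Apply the lemma to each speed $c_j^0=\ell_jc^0>1$, with a common $\eta<1/4$ such that
$$c_1^0h-h>4\eta,\qquad(c_{j+1}^0-c_j^0)h>4\eta .$$
We obtain functions $J_j,d_j$. Choose $\rho\in(0,\eta)$ so that each of the $n$ solutions satisfies $\phi_{11}<0<\phi_{22}$ on $\bar B_\rho$. A function $\phi$, even in $\xi_2$, will be called a \emph{$\beta$-profile} if the following two conditions hold.

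\vspace{1mm}
\noindent(P1) $-\phi_{11},\phi_{22}\ge\beta$ on $B_\rho$, and $\nabla\phi(x_*e)=0$ for some $x_*=x_*(\phi)$ with $|x_*|<\rho/4$.

\noindent(P2) $\phi<a-\beta$ for $\xi_1\ge1/2$, and $|\nabla\phi|\ge\beta$ at each $\xi\notin B_{\rho/2}$ where $|\phi-a|\le\beta$.

\vspace{1mm}
By (P1), the field $(-\phi_1,\phi_2)$ is strongly monotone, so that $|\nabla\phi(\xi)|\ge\beta|\xi-x_*e|$ on $B_\rho$.

The solutions from Lemma \ref{L4} are $\beta$-profiles for some $\beta$. Indeed, outside a large disc we can apply Lemma \ref{L2} to $u=\phi(x-cte)$, for which $u_t=-c\phi_1$. Inside this disc we use compactness. The same reasoning shows that the property persists, with a smaller fixed $\beta$, under perturbations of (\ref{st}) which are small in the weighted norm, keep $\phi$ uniformly bounded, and satisfy the hypotheses of Lemma \ref{L2} outside a fixed disc. We use this repeatedly below.

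\vspace{1mm}
\underline{Step I (the kernel)}. Let $(m,\tau)$ belong to the box $\Pi=\{|m_j-1|\le\sigma,\ |\tau_j|\le\sigma,\ j\le n\}$, and put $J_j^\tau(x)=J_j(|x|-\tau_j)$. Fix $\sigma<\rho/8$ so small that the solutions of (\ref{st}) with $K=K_0$, $\mu=0$, $c=c_j^0$, $f=m_jJ_j^\tau$ are all $\beta$-profiles and satisfy $\phi>a$ on $\bar B_{c_j^0h-\eta}-c_j^0he-\R_+e$. The last property is obtained by continuity on a bounded part of this set and by (\ref{qu}) on the rest. Near the origin we have $\phi(\xi_1e)=m_jd_j(c_j^0h+\xi_1-\tau_j)$. Thus $x_*=\tau_j$ and $\phi(x_*e)=m_ja$.

For small $\epsilon>0$ define
$$K^\tau=(1-\epsilon')K_0+\sum_{j=1}^n\epsilon^jJ_j^\tau,\qquad c_j=\ell_j\,c_\#(K^\tau,\mu),\qquad M_j=m_j\epsilon^{-j},$$
where $\epsilon'$ is determined by $\int K^\tau=1$. We claim that, for small $\epsilon$, the solutions $\phi_j$ of (\ref{st}) with $K=K^\tau$, $\mu=0$, $c=c_j$ and $f=M_jK^\tau$ are $\beta$-profiles, with $\beta$ uniform in $(m,\tau)\in\Pi$, and that
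\begin{equation}\label{mir}
|x_*(\phi_j)-\tau_j|<\sigma/2,\qquad|\phi_j(x_*e)-m_ja|<a\sigma/2 .
\end{equation}
Indeed, $M_jK^\tau=m_jJ_j^\tau+O(\epsilon)+f^{\rm in}$. Here $f^{\rm in}\ge0$ collects $K_0$ and the rings with indices less than $j$, and it is supported in $\bar B_{c_j^0h-2\eta}$. First omit $f^{\rm in}$. The claim then follows by persistence. In addition, the solution exceeds a constant $a'>a$ on
$$\Sigma_j=\bar B_{c_j^0h-2\eta}-c_jhe-\R_+e,$$
again by continuity and by (\ref{qu}), with $(1-\epsilon')/4$ in place of $1/4$.

Now add to this solution the non-negative function $\int_0^\infty e^{-s}f^{\rm in}(\xi+c_j(h+s)e)ds$. It is supported in $\Sigma_j$, so the addition does not change $g_0(\phi)$. By uniqueness, the sum is $\phi_j$. Since $\Sigma_j\cap B_\rho=\emptyset$, the claim follows. From now on $\epsilon$ is fixed.

\vspace{1mm}
\underline{Step II (the peak)}. Fix a smooth radial cut-off $\zeta$, supported in $B_\rho$ and equal to $1$ on $B_{3\rho/4}$. For small $r>0$ put $\zeta^r(\xi)=\zeta(\rho\xi/r)$. Let $\mathcal X$ be the set of all $(m,\tau,\pi,q)$ such that $(m,\tau)\in\Pi$ and, for each $j$:
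\begin{itemize}
\item $\pi_j$ is a probability measure on $\bar B_r$;
\item $q_j\ge0$ is a measure on $\{\xi_1\le1\}$ which gives mass at most $r$ to each open unit disc;
\item both measures are even in $\xi_2$.
\end{itemize}
This set is convex and compact in the vague topology. Let $\phi_j$ solve (\ref{st}) with $K=K^\tau$, $c=c_j$ and $f=K^\tau*(M_j\pi_j+q_j)$. By compactness and uniqueness, $\phi_j\in C^3_{loc}$ depends continuously on the point of $\mathcal X$.

As $r,\mu\to0$, these solutions converge in the weighted norm, uniformly on $\mathcal X$, to those of Step I. Outside a fixed disc, the error term in Lemma \ref{L2} is $O(r+\mu)$. So we can fix $r$ such that, for all small $\mu$, each $\phi_j$ is a $\beta$-profile satisfying (\ref{mir}) and $|\phi_j|_3\le L\min\{1,e^{-\lambda\xi_1}\}$. The constants $\beta,L$ do not depend on $\mu$.

Write $x_j=x_*(\phi_j)$, $E_j=b(\phi_j(\cdot+x_je))$ and $I_j=\int\zeta^rE_j$, and put
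$$\Theta_j=\begin{cases}I_j-M_j,&\phi_j(x_je)\le a,\\ \max\{I_j-M_j,1\},&\phi_j(x_je)\ge a.\end{cases}$$
If $\phi_j(x_je)=a$, then $I_j\ge1/(C\mu)$ by Lemma \ref{L3}(ii). Thus $\Theta_j$ is well defined and continuous for small $\mu$. With $\delta_0$ denoting the Dirac mass, define
$$\tau_j'=\tau_j-x_j,\qquad q_j'=(1-\zeta^r)E_j,\qquad\pi_j'=\frac{\zeta^rE_j+(M_j-I_j)_+\delta_0}{\max\{I_j,M_j\}},$$
and let $m_j'$ be the point of $[1-\sigma,1+\sigma]$ nearest to $m_j-\Theta_j$. By Lemma \ref{L3}(i), $q_j'$ gives mass at most $C(r)\mu\le r$ to unit discs. Together with (\ref{mir}), this shows that we have a continuous map of $\mathcal X$ into itself. By the Schauder-Tychonoff theorem, it has a fixed point. At this point all $x_j=0$.

If $m_j=1+\sigma$, then (\ref{mir}) gives $\Theta_j\ge1$, so $m_j'\ne m_j$. If $m_j=1-\sigma$, then the critical value is below $a-a\sigma/2$. Lemma \ref{L3}(i) gives $I_j\le C\mu$, so $\Theta_j<0$ and again $m_j'\ne m_j$. Therefore $|m_j-1|<\sigma$ and $\Theta_j=0$. This means that $I_j=M_j$ and $M_j\pi_j+q_j=b(\phi_j)$.

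Thus $\Phi_j:=\phi_j$ is a wave profile for (\ref{2}) with $K=K^\tau$ and speed $\ell_jc_\#$. This proves Theorem \ref{fing}. Increasing $L$, we record that each $\Phi_j$ is a $\beta$-profile and
\begin{equation}\label{rec}
|\Phi_j|_3\le L\min\{1,e^{-\lambda\xi_1}\},\qquad\int_{B_\rho}b(\Phi_j)\le L,
\end{equation}
with $\beta,L$ independent of $\mu$. \hfill$\square$

\section{Gluing the fingers}\label{S4}

Let $c_\#V=\{v_1,\dots,v_N\}$. Denote by $U_i(t,x)$ the rotated finger with velocity $v_i$, and put $\zeta_i=\zeta(x-v_it)$. We call $B_\rho(v_it)$ the $i$-th \emph{core}. When $i$ is fixed, we use the variable $\xi=x-v_it$, with axes rotated so that $v_i=|v_i|e$.

Since $\ell_0c_\#>1$, we have $|v_i|>1$ and $v_i\notin\conv(v_k,\bar B_1)$ for $k\ne i$. So there are unit vectors $\nu_{ik}$ and $\gamma_0>0$ such that
\begin{equation}\label{sep}
|v_i|-\gamma_0/\lambda\ge1,\qquad\nu_{ik}\cdot v_i-\gamma_0/\lambda\ge\max\{1,\nu_{ik}\cdot v_k\}\quad(k\ne i).
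\end{equation}
We will first prescribe the births due to the peak inside the cores, and then make them consistent with the solution. This does not require any information on the stability of a finger.

\subsection{The linearized problem}
Fix $i$, and let $\Phi$ be the profile of $U_i$. In the moving frame, consider the equation
\begin{equation}\label{lin}
y=\G\big[(g_1'(\Phi)+(1-\zeta)b'(\Phi))\,y+\zeta b'(\Phi)\,w\big],
\end{equation}
where $w(t,\xi)$ is given on $\R\times\bar B_\rho$. Let $\mathcal Z$ be the space of $C^2$ functions with finite norm $\sup e^{\lambda\xi_1}|y|_2$, and let $X=C(\bar B_\rho)$. Then (\ref{lin}) has the form $y=\mathcal A*y+\mathcal A_1*w$, with convolution in time. The operators $\mathcal A(s):\mathcal Z\to\mathcal Z$ and $\mathcal A_1(s):X\to\mathcal Z$ vanish for $s<h$ and are norm continuous for $s>h$. By (\ref{A}), (\ref{sep}) and Lemma \ref{L3}(i), used with a partition of unity,
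\begin{equation}\label{half}
\int e^{\gamma_0s}\|\mathcal A(s)\|\,ds\le\frac14+C\mu\le\frac12,\qquad\int e^{\gamma_0s}\|\mathcal A_1(s)\|\,ds<\infty .
\end{equation}
For $\gamma\in(0,\gamma_0)$, let $Y$ be the space of continuous functions $w$ with $\|w\|=\sup e^{\gamma t}|w|<\infty$. By (\ref{half}), for each $w\in Y$ equation (\ref{lin}) has a unique solution with $\sup_te^{\gamma t}\|y(t)\|_{\mathcal Z}<\infty$. We denote its restriction to $\bar B_\rho$ by $\mathcal T_iw$.

\begin{lemma}\label{L5} One can choose $\gamma$ so that all the operators $I-\mathcal T_i$ are invertible on $Y$.
\end{lemma}
\begin{proof} The Neumann series gives $\mathcal T_iw=k*w$, where $e^{\gamma_0s}k(s)\in L^1(\R_+,\mathcal L(X))$. The operators $k(s)$ are compact because they factor through $C^2$. The Laplace transform $\hat k(z)$ is analytic for $\Re z>-\gamma_0$ and tends to zero as $\Re z\to+\infty$. By the analytic Fredholm theorem, $I-\hat k(z)$ is invertible outside a discrete set. Choose the line $\Re z=-\gamma$ disjoint from these $N$ sets.

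We now apply the operator-valued Wiener lemma \cite{BP,Gr} to $k_1(s)=e^{\gamma s}k(s)$. It states that if $k_1\in L^1(\R,\mathcal L(X))$ and $I-\hat k_1$ is invertible on the imaginary axis, then $I-k_1*$ has an inverse $I+k_2*$ with $k_2\in L^1(\R,\mathcal L(X))$. \hfill$\square$
\end{proof}

\subsection{The problem with prescribed cores}
Let $\mathcal B$ be the closed unit ball of $Y^N$. We regard $w_i$ as a function on the $i$-th core. For $w\in\mathcal B$ and large $T_1$, consider
\begin{equation}\label{F}
u_t=\mu\Delta u-u+K*\big(g_1(u)+q^c+q^o\big)(t-h)+f,\qquad u=0\ \text{ for }t\le0,
\end{equation}
$$q^c=1_{[0,1]}(t)\zeta(x)+1_{t\ge0}\sum_i\zeta_i\,b(U_i+w_i),\qquad q^o=1_{t\ge T_1}\Big(1-\sum_i\zeta_i\Big)b(u).$$
The first term of $q^c$ ensures that $u\not\equiv0$ when $V=\emptyset$. By (\ref{sep}), the functions
$$\Psi_i=\alpha\,e^{-\gamma(t-T_1)-\lambda\xi_1}+C_1e^{-\gamma_0t}\sum_{k\ne i}e^{-\lambda\nu_{ik}\cdot\xi}$$
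are weights. The constant $\alpha>0$ will be chosen below. We take $C_1=e^{\lambda\rho}(1+\max b)$. Then, for $t\ge0$, the $k$-th term of the sum is at least $1+\max b$ on the $k$-th core.

The term $f$ will serve only to make the support compact. We call it \emph{admissible} if it is piecewise continuous in $t$, vanishes for $t<0$, and satisfies $|f|_3\le\mu e^{-t}\min\{1,\Psi_1,\dots,\Psi_N\}$.

\begin{lemma}\label{L6} There are positive $\alpha,\beta_1,L_1,D$, independent of $\mu$ and $V$, with the following property. Let $\mu$ be small, independently of $V$, and let $T_1=T_1(\mu,V)$ be large. Then, for all $w\in\mathcal B$ and admissible $f$, each non-negative solution of (\ref{F}) satisfies:

{\rm(a)} $|u-U_i|_3\le\Psi_i$ for all $i$;

{\rm(b)} $|u|_3\le L_1$ for $t\ge T_1/2$;

{\rm(c)} $u_t\ge\beta_1$ whenever $t\ge T_1$, $|u-a|\le\beta_1$, and $|x-v_it|\ge D$ for all $i$.
\end{lemma}
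\begin{proof} We argue by induction on $t_*=0,h,2h,\dots$. The induction hypothesis is that (a) holds for $t\le t_*$ and that $\|q^o1_{t\le t_*}\|_*\le\sqrt\mu$. For $t_*=0$ it follows from (\ref{rec}), once $\alpha e^{\gamma T_1}\ge L$. In the four claims below, $t\le t_*+h$. The constants are chosen in the order $L_1,\beta_1,D,\alpha,\mu,T_1$.

\underline{Claim I}. Assertion (b) holds.

We have $u=\G[g_1(u)+q^c+q^o]+\mathcal Rf$, where $\mathcal R=(\partial_t-\mu\Delta+1)^{-1}$. For $t\ge T_1/4$, each cell meets at most one core and $w$ is small. So $\|q^c1_{t\ge T_1/4}\|_*\le L+1$. By (\ref{A}), the earlier part of $q^c$ contributes at most $C(\mu,N)e^{-T_1/8}$. The claim follows from (\ref{B}), with $L_1$ depending only on $L$ and the constants in (\ref{A}).

\underline{Claim II}. Assertion (c) holds.

Take $\beta_1$ from Lemma \ref{L2}, for the bound $L_1$ and the family $\{K^\tau\}$. Put $D=(1+\ell_n)(h+1/\beta_1)+R+1$. Then $K*q^c(t-h)$ vanishes in the cylinder of that lemma. The error term there is
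$$\mu\Delta u+K*(\mu\tilde g(u)+q^o)(t-h)+f .$$
It is bounded below by $-C\mu$, and the time integral of its modulus is at most $C\sqrt\mu/\beta_1$. So Lemma \ref{L2} applies for small $\mu$.

We now fix $\alpha=\frac\beta4e^{-\lambda(D+2+\ell_n)}$.

\underline{Claim III}. Assertion (a) holds.

Write $u-U_i=\G[q_1+q_2+q_3]+\mathcal Rf$, where
$$q_1=g_1(u)-g_1(U_i),\qquad q_2=q^c-\zeta_ib(U_i),\qquad q_3=q^o-(1-\zeta_i)b(U_i).$$
Only the values of these functions at times $\le t_*$ are involved. We have $|q_1|\le p\Psi_i$. Next, the part of $q_2$ which comes from the other cores is bounded by the second term of $\Psi_i$. The remaining part is at most $C(\mu,V)e^{-\gamma t-\lambda\xi_1}$. So $|q_2|\le\Psi_i$ for large $T_1$. By (\ref{B}), $q_1$ and $q_2$ together contribute at most $\Psi_i/2$. Also, $|\mathcal Rf|_3\le\mu\Psi_i$, because $(\partial_t-\mu\Delta)\Psi_i\ge0$.

To estimate $\G q_3$, cover space-time by a lattice of cells $Q$, with a subordinate smooth partition of unity in $x$. Put $\alpha_0=\alpha e^{-\lambda}$.

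If $\sup_Q\Psi_i\ge\alpha_0$, then the induction hypothesis and Lemma \ref{L3}(i) give
$$\iint_Q|q_3|\le2\sqrt\mu\le(2\sqrt\mu/\alpha_0)\sup_Q\Psi_i .$$

Suppose that $\sup_Q\Psi_i<\alpha_0$. At the points of $Q$ with $t<T_1$ we have $\xi_1>1$, so $q_3=0$ by (P2). For $t\ge T_1$, the cell meets no core other than the $i$-th one, and $q_3=(1-\zeta_i)(b(u)-b(U_i))$. Since $|u-U_i|_3\le\alpha_0\le\beta/2$, estimate (\ref{Lip}) gives $|\int kq_3\,dx|\le C\mu\|k\|_{C^2}\sup_Q\Psi_i$ for test functions $k$ supported in the base of $Q$.

We sum over the cells, using the second bound in (\ref{A}) and the inequality $\Psi_i(t-s,x-y)\le e^{\lambda|y|}\Psi_i(t,x)$ for $s\ge0$. This gives $|\G q_3|_3\le C\sqrt\mu\,\Psi_i/\alpha_0$, and the claim follows for small $\mu$.

\underline{Claim IV}. $\|q^o1_{t\le t_*+h}\|_*\le C\mu\le\sqrt\mu$.

Consider the part of a cell where $T_1\le t\le t_*+h$. Suppose first that $|x-v_it|\ge D$ there for all $i$. Then (c) gives $\beta_1b(u)\le\partial_t\mathsf b(u)$. Hence, for each $x$,
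\begin{equation}\label{cell}
\int b(u)\,dt\le\mu/\beta_1 .
\end{equation}
Otherwise, $|x-v_it|\le D+2+\ell_n$ throughout the cell for some $i$. By the choice of $\alpha$, we have $\Psi_i\le\beta/2$ on the part under consideration if $T_1$ is large. Now (a), (P2) and Lemma \ref{L3}(i) give the required bound. This completes the induction. \hfill$\square$
\end{proof}

\subsection{The fixed point}
From now on $\mu$, $V$ and $T_1$ are fixed, and constants may depend on them. Let $T\ge T_1+h+1$ be an integer, and let $\bar u\ge0$ solve (\ref{F}) with $f=0$. The kernel has compact support, and $q^c$ has compact support for $t\le T$. By the method of steps, $|\bar u|_5\le C(T,k)e^{-k|x|}$ for $t\le T$ and every $k$, uniformly in $w\in\mathcal B$.

Therefore, if $R_T$ is large enough, the function $\zeta(x/R_T)\bar u$ solves (\ref{F}) for $t\le T$ with an admissible $f$. We continue it to $t>T$ as a solution of (\ref{F}) with $f=0$, and denote the result by $u[w]$. It is non-negative, and it is compactly supported for $t\le T$. Put
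$$\mathcal N_i(w)=(u[w]-U_i)\big|_{\xi\in\bar B_\rho},\qquad\mathcal E_i(w)=\mathcal N_i(w)-\mathcal T_iw_i .$$

\begin{lemma}\label{L7} As $t\to+\infty$, $e^{\gamma t}\sup_\xi|\mathcal E_i(w)(t,\xi)|\to0$, uniformly in $w\in\mathcal B$ and in $T$.
\end{lemma}
\begin{proof} Take arbitrary sequences $w^m\in\mathcal B$, $T^m$ and $t_m\to+\infty$. In the $i$-th frame, set
$$y_m=e^{\gamma t_m}(u[w^m]-U_i)(t_m+\cdot),\qquad\tilde w_m=e^{\gamma t_m}w_i^m(t_m+\cdot).$$
Let $y_m'$ solve (\ref{lin}) with $w=\tilde w_m$.

By Lemma \ref{L6}(a), $|y_m|_3\le e^{\gamma t_m}\Psi_i(t_m+\cdot)$. These majorants are dominated by a fixed weight. Since $\gamma<\gamma_0$, they converge to $Ce^{-\gamma t-\lambda\xi_1}$. Moreover, $g_1$ and $b$ are Lipschitz, so $|q_1|+|q_2|+|q_3|\le C\Psi_i$ in the notation of Claim III. The integral equations now show that $y_m$ and $y_m'$ are locally equicontinuous in $t$, with values in $C^2_{loc}$. Along a subsequence, $y_m\to y$ and $y_m'\to y'$ in $C_{loc}(\R,C^2_{loc})$, and $\tilde w_m\to\tilde w$ weakly-$*$ in $L^\infty_{loc}$.

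Every compact set of the moving frame is eventually free of the other cores and lies in the region $t_m+t>T_1$. On such a set, $e^{\gamma t_m}(q_1+q_2+q_3)$ differs by $o(1)$ from the bracket in (\ref{lin}) evaluated at $(y_m,\tilde w_m)$. The rescaled term $f$ tends to zero because of the factor $e^{-t}$. By dominated convergence, both $y$ and $y'$ solve (\ref{lin}) with $w=\tilde w$. Both satisfy $|\cdot|_2\le Ce^{-\gamma t-\lambda\xi_1}$, so $y=y'$ by (\ref{half}). Hence $(y_m-y_m')(0,\cdot)\to0$ uniformly on $\bar B_\rho$, as required. \hfill$\square$
\end{proof}

Let $\vartheta_T(t)\in[0,1]$ be a smooth function which vanishes for $t\le T-h-1$ and equals $1$ for $t\ge T-h$. Consider the map
$$w\ \longmapsto\ \big((I-\mathcal T_i)^{-1}[\vartheta_T\,\mathcal E_i(w)]\big)_{i=1}^N .$$
By Lemmas \ref{L5} and \ref{L7}, it sends $\mathcal B$ into itself when $T$ is large. On bounded time intervals, the functions $\mathcal E_i(w)$ are equicontinuous and depend continuously on $w$. Lemma \ref{L7} controls their tails uniformly. So the map is continuous and compact in the norm of $Y^N$, and Schauder's theorem provides a fixed point $w$.

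For $t\ge T-h$ we have $w_i-\mathcal T_iw_i=\mathcal N_i(w)-\mathcal T_iw_i$. In other words, $U_i+w_i=u[w]$ on the $i$-th core, and therefore $q^c+q^o=b(u[w])$. We have proved the following.

\begin{proposition}\label{P3} Equation (\ref{2}) has a solution $u$ on $t\ge T$ whose initial datum on $[T-h,T]$ is continuous, non-negative, compactly supported and non-zero at $t=T$, and which satisfies {\rm(a)--(c)} of Lemma \ref{L6}.
\end{proposition}

\section{Proof of Theorem \ref{main} and of its corollaries}\label{S5}

Let $u$ be the solution from Proposition \ref{P3}. Put $W=c_\#W(V)$ and $v_0=0$. A time shift does not affect invasion shapes. The exponential convergence to the fingers is contained in Lemma \ref{L6}(a). It remains to show that $W$ is the invasion shape of $u$.

\vspace{1mm}
\underline{Step I (inside $W$)}. The function $g_-=\min\{g_0,1/2\}$ is a minorant of $g$ to which Proposition \ref{P1} applies, with $c_-=c_\#$ and $\kappa_-=1/2$. For $i\ge1$ and large $s$, Lemma \ref{L6}(a) shows that $u$ exceeds a positive constant on a neighbourhood of fixed size of the path $\{(t,v_it):s-h\le t\le s\}$. For $i=0$ this follows from Proposition \ref{P1} itself.

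Each interior point of $W$ has the form $\tau v_i+(1-\tau)y$ with $\tau\in(0,1)$ and $|y|<c_\#$. Comparison from the time $\tau t$ on gives $\liminf u(t,tx)\ge1/2$, uniformly near this point. Hence every limit of translates of $u$ along a compact subset of $\operatorname{int}W$ is a bounded entire solution with values in $[1/2,+\infty)$. On this half-line $g$ is a contraction, so the identity $u=\G g(u)$ forces the limit to be $1$.

\vspace{1mm}
\underline{Step II (outside $W$)}. The key point is that, away from the cores, sub-tangency holds on time average. Let $z$ be the double zero of $\chi(\cdot,c_\#)$ and let $c\in(c_\#,1)$, so that $\chi(z,c)<0$. Put
$$\hat u(x)=\int_T^\infty e^{-zct}u(t,x)\,dt .$$

Fix $x$ and an integer $k\ge T$ such that $|x-v_ik|\ge D+\ell_n$ for all $i\ge1$. By (\ref{cell}), $\int_k^{k+1}b(u)dt\le\mu/\beta_1$. If this integral is not zero, then $u\ge a-\omega$ at some instant of $[k,k+1]$. Since $u_t\ge-L_1$, we then have $u\ge3/20$ on a subinterval of $[k,k+2]$ of length $1/(25L_1)$. On this subinterval, $pu-g_1(u)\ge1/4$. Recall also that $pu-g_1(u)\ge0$ everywhere.

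The numbers $z$, $L_1$ and $1/\beta_1$ are bounded independently of $\mu$ and $V$. So we may assume that $\mu$ was chosen small enough to give
$$\int_k^{k+1}e^{-zct}b(u)\,dt\le\frac12\int_k^{k+2}e^{-zct}\big(pu-g_1(u)\big)\,dt .$$
Sum over these $k$, and estimate $b(u)$ by $\max b$ for the remaining ones. Taking the Laplace transform of (\ref{2}), we obtain
$$(zc+1-\mu\Delta)\hat u\le pe^{-zch}K*\hat u+C\sum_{i=0}^N\int_0^\infty e^{-zcs}\,1_{\{|x-v_is|\le D_1\}}\,ds$$
for some $C,D_1$. The term $i=0$ accounts for the initial datum.

The operator $pe^{-zch}(zc+1-\mu\Delta)^{-1}K*$ is convolution with a non-negative radial kernel. Since $\chi(z,c)<0$, it multiplies each function $e^{-z\nu\cdot x}$, $|\nu|=1$, by the same factor less than $1$. By symmetry, the mass of the kernel is also less than $1$. As $\hat u$ is bounded, we can sum the Neumann series. We bound each indicator by an exponential and choose the best $\nu$ for each $s$. This yields
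\begin{equation}\label{up}
\hat u(x)\le C\sum_{i=0}^N\int_0^\infty e^{-z(cs+|x-v_is|)}ds .
\end{equation}

Now let $\operatorname{dist}(x/t,W)\ge\delta>0$, and choose $c\le c_\#+\delta/2$. For $s\le t$ we have $v_is+\bar B_{c_\#(t-s)}\subset tW$, and therefore
$$cs+|x-v_is|\ge ct+\delta t/2 .$$
For $s\ge t$ we have $|x-v_is|\ge(\delta t-\ell_n(s-t))_+$, and therefore
$$cs+|x-v_is|\ge ct+\frac c2(s-t)+\frac{c\,\delta}{2\ell_n}\,t .$$
Thus (\ref{up}) shows that $e^{zct}\hat u(x)\to0$ uniformly for such $x$. Finally, the bounds $u\le L_1$ and $u_t\ge-L_1$ give $u(t,x)^2\le Ce^{zct}\hat u(x)$. Theorem \ref{main} is proved. \hfill$\square$

\paragraph{Proof of Corollaries \ref{C1} and \ref{C2}} Given a finite set $V$, delete its points in $\bar B_1$, and also those lying in $\conv(v',\bar B_1)$ for another $v'\in V$. This does not change $W(V)$. The remaining set satisfies the hypotheses of Theorem \ref{main}, with $\ell_0$ close to $1$ and with the moduli of its points among the $\ell_j$. The same reasoning provides a single equation for any finite collection of sets $V$. Each polygon listed in Corollary \ref{C1} has all its sides on lines tangent to one circle. After a dilation it equals $W(V)$, where $V$ is the set of its outer vertices.

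For Corollary \ref{C2}, fix a finite $\delta$-net of $\bar B_R$. Given $S$, let $V$ consist of the points of the net within distance $\delta$ of $S$. Then $S\subset W(V)+\bar B_\delta$. Since $S$ is star-shaped with respect to $\bar B_1$, we also have $W(V)\subset S+\bar B_\delta$. Only finitely many sets $V$ occur, so one equation serves for all of them. The last assertion follows from Proposition \ref{P2}, because star-shapedness with respect to $\bar B_1$ is preserved under Hausdorff limits. \hfill$\square$

\end{document}
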